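\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\hat\varepsilon}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hE}{\hat E}
\newcommand{\hH}{\hat H}
\newcommand{\bH}{\mathbf H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\title[Maxwell transmission eigenvalues without elliptic regularity]{Completeness and eigenvalue counting for the Maxwell transmission problem without elliptic regularity}
\author{Claude}
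\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fornerod and Nguyen proved that the generalized transmission eigenfunctions of the Maxwell system are complete and that the counting function is $O(t^3)$, for $C^2$ coefficients satisfying the contrast conditions of Cakoni and Nguyen. We give a short proof of both statements. It uses one $L^2$ resolvent estimate, which we also prove, and a factorization of the resolvent through vector potentials of the data. No regularity of solutions is needed. As a result, the theorems hold on $C^1$ domains for bounded measurable coefficients that are continuous at the boundary points.
\end{abstract}

\maketitle

\section{Introduction}

Consider two media filling a bounded domain $\Omega\subset\R^3$ with $C^1$ boundary and exterior unit normal $\nu$. Their coefficients $\eps,\mu$ and $\heps,\hmu$ are real symmetric $3\times3$ matrices, bounded, measurable and uniformly positive definite. The \emph{transmission eigenvalues} are the numbers $\omega\in\C$ for which the system
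\begin{equation}\label{ite}
\begin{gathered}
\curl E=i\omega\mu H,\quad \curl H=-i\omega\eps E,\quad
\curl \hE=i\omega\hmu \hH,\quad \curl \hH=-i\omega\heps \hE\quad\text{in }\Omega,\\
(E-\hE)\times\nu=(H-\hH)\times\nu=0\quad\text{on }\partial\Omega
\end{gathered}
\end{equation}
has a solution $(E,H,\hE,\hH)\neq0$ in $X:=[L^2(\Omega)]^{12}$. This non-selfadjoint problem comes from inverse scattering theory; see \cite{CCH} for background.

Throughout the paper we assume that at every point of $\partial\Omega$ each of the four coefficients has a limit, that this limit is a scalar multiple of the identity, and that the four scalars satisfy
\begin{equation}\label{H}
\eps\ne\heps,\qquad \mu\ne\hmu,\qquad \eps/\mu\ne\heps/\hmu .
\end{equation}
These conditions were introduced by Cakoni and Nguyen \cite{CN}, who showed that the eigenvalues are discrete when the coefficients are $C^1$ near the boundary. As in their work, we use the closed subspace
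\begin{multline*}
\bH(\Omega)=\big\{(u,v,\hat u,\hat v)\in X:\ \eps u,\ \mu v,\ \heps\hat u,\ \hmu\hat v\text{ are divergence free in }\Omega,\\
(\eps u-\heps\hat u)\cdot\nu=(\mu v-\hmu\hat v)\cdot\nu=0\text{ on }\partial\Omega\big\}.
\end{multline*}
We prove the following two theorems.

\begin{theorem}\label{thm1}
Under the above assumptions, the generalized eigenfunctions of \eqref{ite} span a dense subspace of $\bH(\Omega)$.
\end{theorem}

\begin{theorem}\label{thm2}
Under the same assumptions, let $\cN(t)$ be the number of transmission eigenvalues with $|\omega|\le t$, counted with multiplicity. Then $\cN(t)\le ct^3$ for all $t>1$, with $c$ independent of $t$.
\end{theorem}

For $\Omega$ of class $C^3$ and coefficients in $C^2(\bar\Omega)$, these are the main results of Fornerod and Nguyen \cite[Theorems 1.1 and 1.2]{FN}. Our aim is a simpler proof. The weaker hypotheses are a by-product.

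The terms in the statements have the same meaning as in \cite{FN}. To define them, let $\cD(\Omega)$ be the space of $U=(E,H,\hE,\hH)\in[H(\curl,\Omega)]^4$ such that $E-\hE$ and $H-\hH$ belong to $H_0(\curl,\Omega)$, that is, have zero tangential trace. On this domain set
\[
\cC U=(-\curl H,\ \curl E,\ \curl\hH,\ -\curl\hE),\qquad
\cM=\operatorname{diag}(\eps,\mu,-\heps,-\hmu),\qquad A=\cM^{-1}\cC .
\]
Then \eqref{ite} reads $AU=i\omega U$. A curl is divergence free, and the curl of a field in $H_0(\curl,\Omega)$ has zero normal trace, so $A$ takes values in $\bH(\Omega)$. By Theorem~\ref{thm-res} below, we can fix $k\neq0$ for which $R(k)=(A-k)^{-1}$ exists and is bounded on $X$. Since $kR(k)f=AR(k)f-f$, it restricts to an injective operator
\[
T:=R(k)|_{\bH(\Omega)}:\bH(\Omega)\to\bH(\Omega).
\]
This is the operator $\mathcal T_k$ of \cite{FN}. The \emph{generalized eigenfunctions} for $\omega$ are the non-zero elements of
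\[
V_\tau=\bigcup_{m\ge1}\ker(T-\tau)^m,\qquad \tau=(i\omega-k)^{-1},
\]
and the \emph{multiplicity} of $\omega$ is $\dim V_\tau$. Equivalently, $V_\tau$ consists of the elements of $\bH(\Omega)$ annihilated by a power of $A-i\omega$, so the choice of $k$ is immaterial. Membership in $\bH(\Omega)$ is a restriction only when $\omega=0$.

Other results on the Maxwell problem mostly concern the case $\mu=\hmu$, which \eqref{H} excludes. In that case Haddar and Meng \cite{HM} proved completeness for a contrast that is constant near the boundary, Vodev \cite{Vodev} found an eigenvalue-free region, and Jiang, Liu, Zhang and Zheng \cite{JLZZ} obtained asymptotics for the positive eigenvalues of a homogeneous ball. For the scalar problem, we mention the completeness theorems of Robbiano \cite{Rob} and of Bl{\aa}sten and P\"aiv\"arinta \cite{BP}, the latter based on Schatten classes. H.-M. Nguyen and Q.-H. Nguyen \cite{NN} proved completeness and the Weyl law for scalar problems with continuous coefficients. Under \eqref{H}, the only earlier proof we know is that of \cite{FN}.

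That proof starts from the well-posedness and the $H^1$ estimate of \cite{CN}. It derives an $H^2$ estimate with explicit dependence on $k$, and uses it to bound the Hilbert--Schmidt norm of $T^2$. A two-stage approximation shows that $T$ has dense range, and the spectral information is finally transferred from $T^2$ to $T$.

We avoid all of these steps by gaining a derivative on a potential of the datum instead of on the solution. Every $f\in\bH(\Omega)$ can be written as $f=AW+\cM^{-1}Z$ with $W$ and $Z$ in $H^1$. Therefore
\begin{equation}\label{key}
Tf=W+R(k)\big(kW+\cM^{-1}Z\big).
\end{equation}
Although $Tf$ need not belong to $H^1$, this identity factors $T$ through the embedding $H^1\subset L^2$. So the singular values of $T$ are $O(n^{-1/3})$, and both theorems follow by classical arguments. The only fact needed about the transmission problem is the $L^2$ bound $\|R(k)\|\le C/|k|$ along rays.

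Several ingredients are borrowed. For smoother data the well-posedness and the resolvent bounds are due to \cite{CN}, and our half-space computation is a condensed form of theirs. We carry it out in $L^2$ only, and we obtain existence from an adjoint rather than by limiting absorption. Vector potentials are a standard route to compactness for Maxwell equations; see \cite{Weber,BPS}. The function-theoretic proof of completeness goes back to Carleman, Keldysh \cite{Keldysh} and Agmon \cite{Agmon}; see also \cite[Section XI.9]{DS}. The counting argument is Weyl's inequality \cite{Weyl}. We write these arguments out, and assume only textbook material on Sobolev spaces and $H(\curl)$ \cite[Chapter I]{GR}, compact operators \cite{GK}, and entire functions.

Section~\ref{sec-res} proves the resolvent bound. It replaces the citation of \cite{CN} on which \cite{FN} rests. Theorem~\ref{thm1} is proved in Section~\ref{sec-comp} and Theorem~\ref{thm2} in Section~\ref{sec-count}. Unmarked norms and scalar products of functions are those of $L^2$.

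\section{An $L^2$ estimate for the transmission problem}\label{sec-res}

In this section $k=re^{i\theta}$, where $r>0$ varies and $\theta\notin\frac\pi2\mathbb Z$ is fixed. Thus $\operatorname{Re}k\ne0$ and $\operatorname{Im}k^2\ne0$. Constants may depend on $\theta$ but not on $r$.

\begin{theorem}\label{thm-res}
For all large $r$, the operator $A-k:\cD(\Omega)\to X$ is bijective and $\|R(k)\|\le C/r$.
\end{theorem}

We begin with constant coefficients in $\R^3_+=\{x_3>0\}$; compare \cite[Proposition 3.1]{CN}.

\begin{lemma}\label{lem-hs}
If $\eps,\mu,\heps,\hmu$ are positive constants satisfying \eqref{H}, then
\begin{equation}\label{apriori}
r\|U\|\le C\|(\cC-k\cM)U\|
\end{equation}
for all $U\in\cD(\R^3_+)$ and $r>0$.
\end{lemma}

\begin{proof}
By a dilation we may take $r=1$. Extend $f=(\cC-k\cM)U$ by zero to $\R^3$. On $[H(\curl,\R^3)]^4$ the operator $\cM^{-1}\cC$ is skew-adjoint for the $L^2$ product with weights $\eps,\mu,\heps,\hmu$. As $\operatorname{Re}k\neq0$, there is a solution of $(\cC-k\cM)U_0=f$ in $\R^3$ with $\|U_0\|_{H(\curl)}\le C\|f\|$. It remains to bound $(E,H,\hE,\hH):=U-U_0$, which solves the homogeneous equations in $\R^3_+$.

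The fields $E,H$ are divergence free and satisfy $\Delta(E,H)=k^2\eps\mu(E,H)$. Take the Fourier transform in $(x_1,x_2)$, with dual variable $\xi=(\xi_1,\xi_2,0)$. Being square integrable, the transforms of $E$ and $H$ have the form
\[
u(\xi)e^{-\rho x_3},\quad v(\xi)e^{-\rho x_3},\qquad\text{where }\rho^2=|\xi|^2+k^2\eps\mu,\quad\operatorname{Re}\rho>0.
\]
With $e_3=(0,0,1)$ and $\zeta=i\xi-\rho e_3$, the equations become $\zeta\times v=-k\eps u$, $\zeta\cdot u=0$ and $\zeta\times u=k\mu v$. Writing $u'=(u_1,u_2,0)$, and likewise for other vectors, we obtain from them in turn
\begin{equation}\label{rel}
k\eps u_3=-ie_3\cdot(\xi\times v'),\qquad
\rho u_3=i\xi\cdot u',\qquad
\frac\rho\mu u'=k\,e_3\times v'-\frac{i u_3}{\mu}\xi .
\end{equation}
The same relations hold with hats. For any quantity $q$ write $[q]=q-\hat q$, and put
\[
\delta=|[u']|+|[v']|+|\xi\times[u']|+|\xi\times[v']|,\qquad \jx=(1+|\xi|^2)^{1/2}.
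\]
By the trace theorem for $H(\curl,\R^3_+)$, the tangential trace of a field $w$ and the surface curl of that trace are bounded in $H^{-1/2}(\R^2)$ by $C\|w\|_{H(\curl)}$. Since $U\in\cD(\R^3_+)$, the tangential traces of $E-\hE$ and $H-\hH$ come from $U_0$ alone. Hence
\begin{equation}\label{trace}
\int_{\R^2}\jx^{-1}\delta^2\,d\xi\le C\|f\|^2 .
\end{equation}

We claim that each of
\begin{equation}\label{symb}
|\rho|,\quad|\hat\rho|,\quad\operatorname{Re}\rho,\quad\operatorname{Re}\hat\rho,\quad|[\rho/\eps]|,\quad|[\rho/\mu]|
\qquad\text{lies between }C^{-1}\jx\text{ and }C\jx .
\end{equation}
These functions of $\xi$ are continuous. After division by $|\xi|$ they have positive limits at infinity, because $\eps\ne\heps$ and $\mu\ne\hmu$. None of them vanishes: for the last two this follows from
\[
\operatorname{Im}[\rho^2/\eps^2]=[\mu/\eps]\operatorname{Im}k^2\ne0,\qquad
\operatorname{Im}[\rho^2/\mu^2]=[\eps/\mu]\operatorname{Im}k^2\ne0 .
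\]
This proves \eqref{symb}. Now consider the identities
\[
[\rho/\eps]\,\eps u_3=[\rho u_3]-(\hat\rho/\heps)[\eps u_3],\qquad
[\rho/\mu]\,u'=[\rho u'/\mu]-(\hat\rho/\hmu)[u'] .
\]
By \eqref{rel}, $|[\eps u_3]|\le\delta$ and $|[\rho u_3]|\le\jx\delta$, so the first identity gives $|u_3|+|\hat u_3|\le C\delta$. The last relation in \eqref{rel} then yields $|[\rho u'/\mu]|\le C\jx\delta$, and the second identity gives $|u'|+|\hat u'|\le C\delta$. The symmetry $(u,v,\eps,\mu)\mapsto(v,-u,\mu,\eps)$ gives the same bounds for $v$ and $\hat v$. Integrating in $x_3$ and using \eqref{symb} and \eqref{trace}, we conclude that
\[
\|U-U_0\|^2\le C\int_{\R^2}\jx^{-1}|(u,v,\hat u,\hat v)|^2\,d\xi\le C\|f\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-res}]
\emph{Step 1: \eqref{apriori} holds for $U\in\cD(\Omega)$ supported close enough to a given $x_0\in\bar\Omega$.}
If $x_0\in\Omega$, we may assume that $U$ has compact support in $\Omega$. Integration by parts gives
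\[
\operatorname{Re}\big\langle(\cC-k\cM)U,(E,H,-\hE,-\hH)\big\rangle
=-\operatorname{Re}k\,\big\langle\operatorname{diag}(\eps,\mu,\heps,\hmu)U,U\big\rangle,
\]
and \eqref{apriori} follows.

If $x_0\in\partial\Omega$, then after a rigid motion $x_0=0$ and $\Omega$ is locally $\{x_3>\phi(x_1,x_2)\}$, with $\phi\in C^1$, $\phi(0)=0$ and $\nabla\phi(0)=0$. Let $\Phi(y)=y+\phi(y_1,y_2)e_3$ and $P=D\Phi$, so that $\det P=1$ and $P(0)=I$. The pull-back $w^\sharp=P^{\mathsf T}(w\circ\Phi)$ satisfies $\curl w^\sharp=P^{-1}(\curl w)\circ\Phi$ and preserves the vanishing of tangential traces. Applying it to the four fields, we get $U^\sharp\in\cD(\R^3_+)$ and
\[
(\cC-k\cM^\sharp)U^\sharp=P^{-1}\big((\cC-k\cM)U\big)\circ\Phi,\qquad
\cM^\sharp=P^{-1}(\cM\circ\Phi)P^{-\mathsf T},
\]
where $P$ acts on each block. As $y\to0$, $\cM^\sharp(y)$ tends to the limit $\cM_0$ of $\cM$ at $x_0$. Lemma~\ref{lem-hs} for $\cM_0$ gives
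\[
r\|U^\sharp\|\le C\|(\cC-k\cM^\sharp)U^\sharp\|+Cr\|(\cM^\sharp-\cM_0)U^\sharp\| .
\]
If $U$ is supported in a small enough ball about $x_0$, independent of $r$, the last term is at most $\frac r2\|U^\sharp\|$. This gives \eqref{apriori}.

\emph{Step 2: the global estimate.} Take a finite smooth partition of unity $(\chi_j)$ on $\bar\Omega$ subordinate to the neighborhoods of Step 1. Multiplication by $\chi_j$ preserves $\cD(\Omega)$, and its commutator with $\cC$ is bounded on $X$. Hence
\[
r\|U\|\le \sum_j r\|\chi_jU\|\le C\|(\cC-k\cM)U\|+C\|U\|,
\]
so \eqref{apriori} holds on $\cD(\Omega)$ for large $r$.

\emph{Step 3: surjectivity.} Let $S(E,\hE)=(\curl E,-\curl\hE)$, defined on the pairs in $H(\curl,\Omega)$ with $E-\hE\in H_0(\curl,\Omega)$. In the variables $E_\pm=(E\pm\hE)/\sqrt2$ this operator is $(E_+,E_-)\mapsto(\curl E_-,\curl E_+)$, with domain $H(\curl,\Omega)\times H_0(\curl,\Omega)$. The curl operators on these two spaces are adjoint to each other, so $S$ is self-adjoint. Grouping the unknowns as $(E,\hE),(H,\hH)$, we see that $\cC=\left(\begin{smallmatrix}0&-S\\S&0\end{smallmatrix}\right)$ is skew-adjoint.

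By Step 2, the closed operator $\cC-k\cM$ is injective and has closed range for large $r$. Its adjoint $-(\cC+\bar k\cM)$ is injective too, by Step 2 for the angle $\pi-\theta$. Thus $\cC-k\cM=\cM(A-k)$ is bijective, and \eqref{apriori} bounds its inverse.
\end{proof}

\section{Singular values and completeness -- Proof of Theorem~\ref{thm1}}\label{sec-comp}

From now on $k$ and $T$ are fixed as in the introduction. The singular values of an operator $B$ between Hilbert spaces are $s_n(B)=\inf\{\|B-K\|:\operatorname{rank}K<n\}$. They satisfy $s_n(B_1BB_2)\le\|B_1\|s_n(B)\|B_2\|$. Both main theorems rest on the next estimate.

\begin{proposition}\label{pro-s}
There is a constant $C_0$ such that $s_n(T)\le C_0n^{-1/3}$ for all $n\ge1$. In particular, $T$ is compact.
\end{proposition}

\subsection{Proof of Proposition~\ref{pro-s}}

We need a known fact about vector potentials, which does not involve the coefficients. It is contained in \cite[Theorem 1.1]{CM}, but has a short direct proof. Allowing a remainder $b$ makes the topology of $\Omega$ irrelevant.

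\begin{lemma}\label{lem-pot}
Every divergence-free $w\in[L^2(\Omega)]^3$ can be written as $w=\curl a+b$, where $a,b\in[H^1(\Omega)]^3$ depend linearly and boundedly on $w$. For the fields with $w\cdot\nu=0$ on $\partial\Omega$, there is such a decomposition with $a\in[H^1_0(\Omega)]^3$.
\end{lemma}

\begin{proof}
Extend $w$ to a field in $H(\dive,\R^3)$ by $\nabla p$, where $p\in H^1(\R^3\setminus\bar\Omega)$ is the variational solution of $\Delta p=p$, $\partial_\nu p=w\cdot\nu$. By the Fourier transform, both $h=(1-\Delta)^{-1}w$ and $\dive h$ belong to $H^2(\R^3)$. Take $a=\curl h$ and $b=h-\nabla\dive h$.

If $w\cdot\nu=0$, extend $w$ by zero instead. The extension is divergence free and lies in $L^1\cap L^2$, so it is the curl of $a_0=\curl(-\Delta)^{-1}w\in [H^1(\R^3)]^3$. Cover $\bar\Omega$ by finitely many small open cylinders $O_j$ such that $O_j\setminus\bar\Omega$ is either empty or a simply connected Lipschitz domain. In the first case put $p_j=0$. In the second, $a_0=\nabla p_j$ on $O_j\setminus\bar\Omega$ for a unique $p_j\in H^2$ of mean zero, which we extend to $H^2(\R^3)$ by a bounded linear extension operator. Choose $\chi_j\in C_c^\infty(O_j)$ with sum $1$ on $\bar\Omega$, and set
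\[
a=\sum_j\chi_j(a_0-\nabla p_j),\qquad b=-\sum_j\nabla\chi_j\times(a_0-\nabla p_j).
\]
Both fields are in $H^1(\R^3)$, $a$ vanishes outside $\bar\Omega$, and $\curl a+b=w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-s}]
Let $f=(u,v,\hat u,\hat v)\in\bH(\Omega)$. By Lemma~\ref{lem-pot},
\[
\mu v=\curl a+b,\qquad \hmu\hat v-\mu v=\curl a_1+b_1,\qquad a_1\in[H^1_0(\Omega)]^3 .
\]
Put $E=a$ and $\hE=a+a_1$. Construct $H$ and $\hH$ in the same way from $-\eps u$ and $-\heps\hat u$. Then $W=(E,H,\hE,\hH)$ belongs to $\cD(\Omega)$, and $Z=\cM f-\cC W$ is made up of the remainders. So $f\mapsto(W,Z)$ is a bounded linear map from $\bH(\Omega)$ to $[H^1(\Omega)]^{24}$.

Applying $R(k)$ to $f=(A-k)W+kW+\cM^{-1}Z$ gives \eqref{key}. The right-hand side of \eqref{key} is a bounded linear function of $(W,Z)\in[L^2(\Omega)]^{24}$. Hence $s_n(T)\le Cs_n(\iota)$, where $\iota$ is the embedding of $[H^1(\Omega)]^{24}$ in $[L^2(\Omega)]^{24}$.

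Finally, extend $H^1(\Omega)$ functions to periodic $H^1$ functions on a large cube and keep the Fourier modes of frequency at most $m$. This approximates $\iota$ within $C/m$ by an operator of rank $O(m^3)$. Thus $s_n(\iota)\le Cn^{-1/3}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

We use the basic bounds for Fredholm determinants \cite[Section IV.1 and Theorem V.5.1]{GK}. If $\|B\|_1:=\sum_ns_n(B)<\infty$, then $\det(I-zB)$ is entire in $z$, equals $1$ at $0$, and vanishes exactly where $I-zB$ is not invertible. Away from its zeros,
\begin{equation}\label{det}
|\det(I-zB)|\le e^{|z|\|B\|_1},\qquad
|\det(I-zB)|\,\|(I-zB)^{-1}\|\le e^{|z|\|B\|_1}.
\end{equation}

Let $g\in\bH(\Omega)$ be orthogonal to all generalized eigenfunctions, and set
\[
F(z)=\big\langle(I-zT)^{-1}g,\,g\big\rangle .
\]
Since $F(0)=\|g\|^2$, it suffices to show that $F=0$.

\emph{Step 1: $F$ is entire.} As $T$ is compact, the only possible singularities are the isolated points $1/\tau$, with $\tau$ an eigenvalue of $T$. The Riesz decomposition gives $\bH(\Omega)=V_\tau\oplus V'$, where both summands are closed and $T$-invariant, and $I-zT$ is invertible on $V'$ for $z$ near $1/\tau$. The $V'$-component of $(I-zT)^{-1}g$ is therefore holomorphic at $1/\tau$. The $V_\tau$-component is orthogonal to $g$. So the singularity is removable.

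\emph{Step 2: $|F(z)|\le Ce^{C|z|^4}$.} By Proposition~\ref{pro-s}, $\|T^4\|_1\le\sum_n s_n(T)^4<\infty$. Put $d(z)=\det(I-z^4T^4)$. Where $d(z)\neq0$ we have
\[
(I-zT)^{-1}=(I+zT+z^2T^2+z^3T^3)(I-z^4T^4)^{-1}.
\]
By \eqref{det}, both $|d|$ and $|dF|$ are thus at most $M=Ce^{Cr^4}$ on the circle $|z|=r$. Hence $\log^+|F|\le\log M-\log|d|$ on this circle, and the mean of $\log|d|$ there is nonnegative by Jensen's formula. Since $\log^+|F|$ is subharmonic, the Poisson integral gives $\log^+|F(z)|\le3\log M$ for $|z|\le r/2$. This proves the bound.

\emph{Step 3: $F$ tends to zero along rays.} Let $\lambda=re^{i\theta}$, with $\theta\notin\frac\pi2\mathbb Z$ fixed and $r\to\infty$. The resolvent identity gives
\[
\big(I-(\lambda-k)T\big)^{-1}g=g+(\lambda-k)R(\lambda)g=(A-k)R(\lambda)g .
\]
By Theorem~\ref{thm-res}, $R(\lambda)g\to0$ in $X$, while $\cC R(\lambda)g=\cM(g+\lambda R(\lambda)g)$ stays bounded. This bounded family tends to zero in the sense of distributions, hence weakly in $X$. So $(A-k)R(\lambda)g\rightharpoonup0$, and $F(\lambda-k)\to0$.

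The rays with $\theta=(2j+1)\pi/12$, $0\le j\le11$, avoid the axes and cut the plane into sectors of opening $\pi/6<\pi/4$. By Steps 2 and 3 and the Phragm\'en--Lindel\"of theorem, $\lambda\mapsto F(\lambda-k)$ is bounded in each sector. By Liouville's theorem $F$ is constant, and by Step 3 the constant is zero. \qed

\section{Counting the eigenvalues -- Proof of Theorem~\ref{thm2}}\label{sec-count}

Let $V$ be the span of the generalized eigenfunctions with $|\omega|\le t$. The corresponding eigenvalues $(i\omega-k)^{-1}$ of the compact operator $T$ have modulus at least $(t+|k|)^{-1}$. So $V$ is a $T$-invariant space of finite dimension $N=\cN(t)$, and we may assume $N\ge1$. The modulus of the determinant of a matrix is the product of the moduli of its eigenvalues, and also the product of its singular values. Since $s_n(T|_V)\le s_n(T)$ and $N!\ge(N/e)^N$, Proposition~\ref{pro-s} gives
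\[
(t+|k|)^{-N}\le|\det(T|_V)|\le\prod_{n=1}^Ns_n(T)\le C_0^N(N!)^{-1/3}\le\big(C_0(e/N)^{1/3}\big)^N .
\]
Therefore $\cN(t)\le eC_0^3(t+|k|)^3\le eC_0^3(1+|k|)^3\,t^3$ for $t>1$. \qed

\begin{thebibliography}{99}

\bibitem{Agmon}
S. Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems}, Comm. Pure Appl. Math. \textbf{15} (1962), 119--147.

\bibitem{BPS}
S. Bauer, D. Pauly, and M. Schomburg, \emph{The Maxwell compactness property in bounded weak Lipschitz domains with mixed boundary conditions}, SIAM J. Math. Anal. \textbf{48} (2016), 2912--2943.

\bibitem{BP}
E. Bl{\aa}sten and L. P\"aiv\"arinta, \emph{Completeness of generalized transmission eigenstates}, Inverse Problems \textbf{29} (2013), 104002.

\bibitem{CCH}
F. Cakoni, D. Colton, and H. Haddar, \emph{Inverse scattering theory and transmission eigenvalues}, SIAM, Philadelphia, 2016.

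\bibitem{CN}
F. Cakoni and H.-M. Nguyen, \emph{On the discreteness of transmission eigenvalues for the Maxwell equations}, SIAM J. Math. Anal. \textbf{53} (2021), 888--913.

\bibitem{CM}
M. Costabel and A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. \textbf{265} (2010), 297--320.

\bibitem{DS}
N. Dunford and J. T. Schwartz, \emph{Linear operators. Part II}, Interscience, New York, 1963.

\bibitem{FN}
J. Fornerod and H.-M. Nguyen, \emph{The completeness of the generalized eigenfunctions and an upper bound for the counting function of the transmission eigenvalue problem for Maxwell equations}, Res. Math. Sci. \textbf{9} (2022), no.~1, doi:10.1007/s40687-021-00303-1.

\bibitem{GR}
V. Girault and P.-A. Raviart, \emph{Finite element methods for Navier--Stokes equations}, Springer, Berlin, 1986.

\bibitem{GK}
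I. C. Gohberg and M. G. Kre\u{\i}n, \emph{Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., Providence, 1969.

\bibitem{HM}
H. Haddar and S. Meng, \emph{The spectral analysis of the interior transmission eigenvalue problem for Maxwell's equations}, J. Math. Pures Appl. \textbf{120} (2018), 1--32.

\bibitem{JLZZ}
Y. Jiang, H. Liu, K. Zhang, and H. Zheng, \emph{A Weyl-type law for surface-localized eigenfunctions of the Maxwell transmission problem}, arXiv:2608.18872 (2026).

\bibitem{Keldysh}
M. V. Keldysh, \emph{On the completeness of the eigenfunctions of some classes of non-selfadjoint linear operators}, Russian Math. Surveys \textbf{26} (1971), no.~4, 15--44.

\bibitem{NN}
H.-M. Nguyen and Q.-H. Nguyen, \emph{The Weyl law of transmission eigenvalues and the completeness of generalized transmission eigenfunctions}, arXiv:2008.08540 (2020).

\bibitem{Rob}
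L. Robbiano, \emph{Spectral analysis of the interior transmission eigenvalue problem}, Inverse Problems \textbf{29} (2013), 104001.

\bibitem{Vodev}
G. Vodev, \emph{Semiclassical parametrix for the Maxwell equation and applications to the electromagnetic transmission eigenvalues}, arXiv:2102.08662 (2021).

\bibitem{Weber}
C. Weber, \emph{A local compactness theorem for Maxwell's equations}, Math. Methods Appl. Sci. \textbf{2} (1980), 12--25.

\bibitem{Weyl}
H. Weyl, \emph{Inequalities between the two kinds of eigenvalues of a linear transformation}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 408--411.

\end{thebibliography}

\end{document}
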